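\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
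\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Orbits and geodesics avoiding analytic sets]{Orbits and geodesics avoiding analytic sets\\ on arithmetic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/\Gamma$ be an irreducible arithmetic quotient of a semisimple Lie group. One argument gives two avoidance theorems.
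\begin{enumerate}
\item[(i)] Let $F$ be a nontrivial one-parameter subgroup of $G$ that is $\Ad$-diagonalizable over $\RR$, and let $Z\subseteq X$ be a countable union of real analytic submanifolds. The set
$$\{x\in X:\overline{Fx}\text{ is compact and disjoint from }Z\}$$
is hyperplane absolute winning if and only if $FZ$ has measure zero. In this setting, the transversality hypothesis of An, Guan and Kleinbock is therefore unnecessary.
\item[(ii)] Let $M=K\backslash G/\Gamma$ be an associated locally symmetric space, and let $Z\subseteq M$ be a countable union of real analytic submanifolds of codimension at least two. At every point outside $Z$, the directions whose geodesic ray has compact closure disjoint from $Z$ form a hyperplane absolute winning set.
\end{enumerate}
An example on the three-torus shows that the winning property can fail for targets of class $C^r$, even under the transversality condition that is known to give full dimension.
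\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{Nondense orbits on homogeneous spaces}
Throughout, $\bG$ is a connected, almost $\QQ$-simple algebraic group, $G=\bG(\RR)^\circ$, and $\Gamma\leq G\cap\bG(\QQ)$ is an arithmetic lattice. We put $X=G/\Gamma$. The basic example is $\SL_n(\RR)/\SL_n(\ZZ)$. By the arithmeticity theorem of Margulis, every irreducible lattice of higher rank arises in this way, up to commensurability and compact factors.

Let $Y$ be a nonzero element of the Lie algebra $\fg$ such that $\ad Y$ is diagonalizable over $\RR$, and let $F=\{\exp(tY):t\in\RR\}$. For a target $Z\subseteq X$, consider
$$
E_X(F,Z):=\{x\in X:\overline{Fx}\text{ is compact and disjoint from }Z\}.
$$
Two subgroups will matter. Let $\fh$ be the sum of the eigenspaces of $\ad Y$ with positive eigenvalue, and let $\fu$ be the eigenspace of the largest eigenvalue. Then $H=\exp\fh$ is the \textsl{expanding horospherical subgroup}, and the abelian group $U=\exp\fu$ is its \textsl{fastest part}.

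The study of $E_X(F,Z)$ goes back to conjectures in the 1990 address of Margulis \cite{Mar90}. A set is \textsl{thick} if it has full Hausdorff dimension in every nonempty open set. Kleinbock and Margulis \cite{KM96} proved thickness when $Z$ is a closed invariant set of measure zero. Kleinbock \cite{Kl98} proved that the orbits avoiding a compact $C^1$ submanifold $Z$ form a thick set, provided that $Z$ is transversal to the flow and
\begin{equation}\label{E:transversal}
T_z(Hz)\not\subseteq T_zZ+T_z(Fz)\qquad\text{for all }z\in Z.
\end{equation}
Kleinbock and Weiss \cite{KW13} settled the conjecture of Margulis on finite targets, using games adapted to the flow.

Two thick sets can be disjoint, so these results do not allow one to combine different flows. The \textsl{hyperplane absolute winning} (HAW) sets of \cite{BFKRW12}, which refine the winning sets of Schmidt \cite{Sch66}, do not have this defect. They are thick, and their class is closed under countable intersections and $C^1$ diffeomorphisms. The HAW property of avoiding or bounded orbits is known in the following cases:
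\begin{enumerate}
\item[(i)] (Broderick--Fishman--Kleinbock--Reich--Weiss \cite{BFKRW12}) toral endomorphisms and countable targets;
\item[(ii)] (Kleinbock--Weiss \cite{KW15}) quotients of $\SL_2(\RR)$ and targets satisfying \eqref{E:transversal};
\item[(iii)] (An--Guan--Kleinbock \cite{AGK22}) general homogeneous spaces and targets satisfying \eqref{E:transversal} \textsl{with $U$ in place of $H$};
\item[(iv)] (Wu \cite{Wu26b}) bounded orbits on homogeneous spaces of finite volume, with $Z=\varnothing$.
\end{enumerate}

The restriction in (iii) has a geometric reason. The game is played with round balls, and the flow stretches a small ball into a thin neighborhood of a piece of a $U$-orbit. If $Z$ contains pieces of $U$-orbits, a whole ball can land next to $Z$. This happens for very natural targets. For instance, the symplectic lattices in $\SL_4(\RR)/\SL_4(\ZZ)$ form a closed set invariant under $U$ whenever $Y$ is a regular element of the symplectic Lie algebra.

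\begin{question}\label{Q:main}
For which submanifolds $Z$ is $E_X(F,Z)$ HAW? Does \eqref{E:transversal} suffice? Is the set HAW when $Z$ is a proper closed orbit of a subgroup containing $F$?
\end{question}

We answer this question for analytic targets. Call a set \textsl{$\sigma$-analytic} if it is a countable union of real analytic submanifolds. Semialgebraic sets, subanalytic sets and orbits of Lie subgroups are all of this kind.

\begin{theorem}\label{T:main}
For a $\sigma$-analytic set $Z\subseteq X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E_X(F,Z)$ is HAW on $X$;
\item[(ii)] $E_X(F,Z)$ is dense in $X$;
\item[(iii)] $FZ$ has measure zero.
\end{enumerate}
\end{theorem}

Condition (iii) holds for every analytic submanifold that satisfies \eqref{E:transversal}. It also holds for those of codimension at least two, and for $F$-invariant ones of positive codimension. Taking intersections gives the next statement.

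\begin{corollary}
Let $F_1,F_2,\dots$ be flows as above, and let $Z_1,Z_2,\dots$ be $\sigma$-analytic sets such that each $F_jZ_j$ has measure zero. Then $\bigcap_jE_X(F_j,Z_j)$ is HAW, and in particular thick.
\end{corollary}

There is also a version on each unstable leaf. By a \textsl{limit point} of a ray we always mean a limit along times tending to $+\infty$.

\begin{theorem}\label{T:leaf}
Let $Z\subseteq X$ be $\sigma$-analytic, with $FZ$ of measure zero, and let $x\in X$. The set of $h\in H$ for which the ray $\{\exp(tY)hx:t\geq0\}$ is bounded and has no limit point in $Z$ is HAW on $H$.
\end{theorem}

As an application we extend to arbitrary weights a result of \cite{AGK22} on the values of generalized binary forms, where the weights are equal. Let $r_1,\dots,r_m$ and $s_1,\dots,s_n$ be positive numbers with $\sum r_i=\sum s_j=1$. On $\RR^{m+n}$ put
$$
\phi(v):=\max_{1\leq i\leq m}|v_i|^{1/r_i}\cdot\max_{1\leq j\leq n}|v_{m+j}|^{1/s_j}.
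$$

\begin{corollary}\label{C:values}
For every countable set $A\subseteq[0,\infty)$, the unimodular lattices $\Lambda\subseteq\RR^{m+n}$ such that the closure of $\phi(\Lambda\smallsetminus\{0\})$ is disjoint from $A$ form an HAW set.
\end{corollary}

Some regularity of the target is needed. On the modular surface, the orbits coded by the partial quotients $1$ and $2$ form a compact invariant null set $Z$, and every HAW set contains a point whose orbit accumulates on $Z$. In Appendix \ref{A:example} we show that in the generality of \cite{Kl98,AGK22}, which includes toral automorphisms, transversality to the full expanding subgroup does not imply the HAW property for $C^r$ targets, for any finite $r$. We do not know what happens for non-analytic submanifolds in the semisimple case.

\subsection{Nondense geodesics on locally symmetric spaces}
Suppose that $G$ is not compact and that $\Gamma$ is torsion-free. Let $K\leq G$ be a maximal compact subgroup and $M=K\backslash G/\Gamma$. For $o\in M$ and $\xi$ in the unit tangent sphere $S_oM$, let $\gamma(o,\xi)$ be the geodesic ray from $o$ in the direction $\xi$.

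The directions whose rays avoid a given countable set form a thick set \cite{AGK22}. Submanifolds were treated in \cite{Kl98} in constant negative curvature. Wu \cite{Wu26b} proved that the directions of bounded rays form an HAW set. Our second theorem is the following.

\begin{theorem}\label{T:geo}
Let $Z\subseteq M$ be a countable union of real analytic submanifolds of codimension at least two, and let $o\in M\smallsetminus Z$. Then
$$
\{\xi\in S_oM:\overline{\gamma(o,\xi)}\text{ is compact and disjoint from }Z\}
$$
is HAW on $S_oM$.
\end{theorem}

Hypersurfaces have to be excluded, since one that is met transversally by a ray is met by all nearby rays. If $M$ is Hermitian, $Z$ may be any countable union of proper complex subvarieties that miss $o$.

\subsection{Organization of the paper and strategy of the proof}\label{SS:strategy}
A point $g\Gamma$ is \textsl{singular} if $g^{-1}Ug$ lies in a proper $\QQ$-subgroup of $\bG$. The proof has two independent halves. One keeps the orbit away from the singular points, and the other keeps it away from the nonsingular part of $Z$. Section \ref{S:pre} collects the tools common to both.

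The first half rests on the key idea of Wu \cite{Wu26a,Wu26b}, which develops the auxiliary diagonal action of Beresnevich, Nesharim and Yang \cite{BNY21,BNY22}. One chooses a representation in which a power of a root vector has rank one. An obstruction to non-divergence then produces a short vector in one of two deformed lattices, and can be removed earlier in the game. Wu uses this to control the cusp. In Section \ref{S:rep} we modify his representation so that \textsl{every singular point carries such an obstruction}. Section \ref{S:estimates} reproves his global and local estimates in the form we need. The resulting condition on orbits resembles the Diophantine condition of Lindenstrauss, Margulis, Mohammadi and Shah \cite{LMMS}.

The second half is a rigidity theorem, proved in Section \ref{S:returns}: if $U$-orbits return to an analytic set of positive codimension at all scales, then that set contains a singular point. We pass to a minimal set of return patterns and show that its local analytic closure is a piece of an orbit of a proper subgroup. Minimal sets and returns at all scales are familiar from the work of McMullen, Mohammadi and Oh \cite{MMO}, and the conclusion is in the spirit of Zeghib's results on invariant submanifolds \cite{Zeg95}.

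Section \ref{S:winning} combines the two halves into a winning theorem on a parameter space. Section \ref{S:proofs} deduces the results stated above.

\section{Preliminaries}\label{S:pre}

For a subset $A$ of a metric space, $A^{(\delta)}$ is its open $\delta$-neighborhood. Balls $B(s,\rho)$ are closed, and hyperplanes are affine. We measure distances in $X$ by means of a right-invariant Riemannian metric on $G$.

\subsection{The hyperplane absolute game and negligible sets}
Let $\cD\subseteq\RR^l$ be open, $S\subseteq\cD$ and $0<\beta<1/3$. Bob starts with a ball in $\cD$. Whenever he has chosen a ball of radius $\rho$, Alice removes a closed neighborhood of a hyperplane, of radius at most $\beta\rho$. Bob then chooses a ball of radius at least $\beta\rho$ in what remains. Alice wins if the radii do not tend to zero, or if the balls shrink to a point of $S$. The set $S$ is \textsl{HAW on $\cD$} if she has a winning strategy for every $\beta$.

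On a manifold the property is defined in charts, and it does not depend on the atlas. HAW sets are thick, and their class is closed under countable intersections and $C^1$ diffeomorphisms \cite{BFKRW12,KW15}.

A subset of an analytic manifold is \textsl{negligible} if it is covered by countably many analytic submanifolds of positive codimension.

\begin{lemma}\label{L:negligible}
Let $N$ be an analytic manifold.
\begin{enumerate}
\item[(i)] The complement of a negligible subset of $N$ is HAW.
\item[(ii)] If $N'\subseteq N$ is closed and negligible, and $S$ is HAW on $N\smallsetminus N'$, then $S$ is HAW on $N$.
\item[(iii)] If an analytic map $\Phi:N_0\to N$ has rank less than $\dim N$ everywhere, then its image is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
A negligible set is covered by countably many compact sets, each lying in a hyperplane of some chart. This gives (i). For (ii), Alice follows a strategy given by (i) until Bob's ball misses $N'$, and then switches to her strategy for $S$.

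We prove (iii) by induction on $\dim N_0$, and may take $N_0$ to be a connected chart. By the constant rank theorem, the set where the rank is maximal has negligible image. The other points lie in the zero set of a nonzero analytic function $f$. That set is covered by the hypersurfaces $\{f_1=0,\ df_1\neq0\}$, where $f_1$ runs over $f$ and its partial derivatives of all orders. The induction hypothesis applies to each of them.
\end{proof}

\subsection{A Cantor set criterion}
A nonzero measure $\nu$ with compact support $\cK\subseteq\RR^l$ is \textsl{admissible} if it is Ahlfors regular and absolutely decaying. This means that there are $A_0,r_0,\alpha,\kappa_0>0$ with
\begin{equation}\label{E:admissible}
A_0^{-1}r^\alpha\leq\nu(B(s,r))\leq A_0r^\alpha,\qquad
\nu\bigl(B(s,r)\cap\cH^{(\delta)}\bigr)\leq A_0(\delta/r)^{\kappa_0}r^\alpha
\end{equation}
for all $s\in\cK$, $0<r\leq r_0$, $\delta>0$ and all hyperplanes $\cH$.

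\begin{theorem}[{\cite[Section 2]{BNY21}}]\label{T:BNY}
Let $\cD\subseteq\RR^l$ be open. A Borel set $S\subseteq\cD$ that meets the support of every admissible measure supported in $\cD$ is HAW on $\cD$.
\end{theorem}

The theorem is stated in \cite{BNY21} for $\cD=\RR^l$, and the general case follows by applying it to $S\cup(\RR^l\smallsetminus\cD)$. To produce points of $\cK$ we use a variant of the constructions in \cite{PS10,BV11}.

\begin{lemma}\label{L:Cantor}
For every admissible $\nu$ and every $\kappa>0$ there is $\eta>0$ with the following property. Let $(A_j)$ be a countable family of sets, with numbers $0<\delta_j\leq\rho_j\leq\eta$ and $c_j\geq0$ such that
\begin{enumerate}
\item[(a)] $\nu\bigl(B(s,\rho_j)\cap A_j^{(\delta_j)}\bigr)\leq c_j(\delta_j/\rho_j)^\kappa\rho_j^\alpha$ for all $s\in\cK$ and all $j$;
\item[(b)] for every $\rho>0$, the sum of $c_j$ over all $j$ with $\rho\leq\rho_j<e\rho$ is at most $\eta$.
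\end{enumerate}
Then some point of $\cK$ lies in none of the sets $A_j$.
\end{lemma}
\begin{proof}
Put $c=4^{-\alpha}A_0^{-4}$, and fix $b\geq4$ with $b^{-\kappa}\leq c/2$. Given $B=B(s,r)$ with $s\in\cK$ and $r\leq r_0$, choose a maximal disjoint family of balls of radius $r/b$ centered in $\cK\cap B(s,r/2)$. We call them the children of $B$. They lie in $B$ and their doubles cover $\cK\cap B(s,r/2)$. By \eqref{E:admissible}, their total measure is at least $c\,\nu(B)$.

Let $r_q=r_0b^{-q}$, and say that $j$ is \textsl{active at stage $q$} if $\delta_j/(3b)<r_q\leq\rho_j$. For a ball $B$ of radius $r_q$ centered in $\cK$, put
$$
\phi_j(B)=\Bigl(\frac{r_q}{\delta_j}\Bigr)^{\kappa}\frac{\nu\bigl(B\cap A_j^{(\delta_j)}\bigr)}{\nu(B)},\qquad
\Phi(B)=\sum_{j\text{ active at stage }q}\phi_j(B).
$$
If $\eta<r_0$, no index is active at stage $0$. Averaging over the children of $B$ with weights proportional to their measures, we find a child $B'$ for which the indices active at stage $q$ contribute at most $b^{-\kappa}c^{-1}\Phi(B)\leq\Phi(B)/2$. An index that becomes active at stage $q+1$ has $r_{q+1}\leq\rho_j<r_q$, and (a) gives $\phi_j(B')\leq A_0b^\alpha c_j$. By (b),
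$$
\Phi(B')\leq\tfrac12\Phi(B)+A_0b^\alpha(1+\log b)\eta.
$$
For small $\eta$ we obtain nested balls $B_q$ centered in $\cK$ with $\Phi(B_q)<(3b)^{-\kappa}$ for all $q$.

Given $j$, choose $q$ with $\delta_j/(3b)<r_q\leq\delta_j/3$. If $B_q$ met $A_j$, it would lie in $A_j^{(\delta_j)}$, and $\phi_j(B_q)$ would exceed $(3b)^{-\kappa}$. So the common point of the balls $B_q$ is as required.
\end{proof}

\subsection{Exterior powers and quantitative non-divergence}
Linear groups act on $\bigwedge^r\RR^d$ in the usual way, and their Lie algebras act by derivations. We write $T^{[r]}$ for the derivation induced by $T$ when confusion is possible. Let $\zeta$ be a nonzero decomposable $r$-vector, and let $\Pi$ be the orthogonal projection onto the subspace it represents. Expanding in an orthonormal basis of that subspace shows that
\begin{equation}\label{E:offdiagonal}
\dist\bigl(T^{[r]}\zeta,\RR\zeta\bigr)=\|\zeta\|\cdot\|(I-\Pi)T\Pi\|_{\mathrm{HS}},
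\end{equation}
where the last norm is the Hilbert--Schmidt norm. In particular, $\zeta$ is an eigenvector of $T^{[r]}$ exactly when $T$ preserves the subspace.

For a lattice $\Lambda\subseteq\RR^d$, let $\lambda_1(\Lambda)$ be the length of a shortest nonzero vector. An \textsl{$r$-vector of $\Lambda$} will mean a nonzero wedge of $r$ vectors of $\Lambda$, where $1\leq r<d$. By Minkowski's theorem, $\lambda_1(\Lambda)\ll\|\zeta\|^{1/r}$ for every such $\zeta$.

The following form of the Kleinbock--Lindenstrauss--Weiss estimate \cite{KLW04} is \cite[Theorem 5.11]{BNY22}; see also \cite[Section 2.3]{Wu26b}.

\begin{proposition}\label{P:QND}
Let $\nu$ be admissible, let $\psi:\RR^l\to\SL_d(\RR)$ be analytic, and let $\cL$ be a unimodular lattice. There are $C_0,\alpha_0>0$ such that for every sufficiently small ball $B$ centered in $\supp\nu$ and every diagonal $D\in\SL_d(\RR)$, one of the following holds:
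\begin{enumerate}
\item[(i)] $\nu\{s\in B:\lambda_1(D\psi(s)\cL)<\epsilon\}\leq C_0\epsilon^{\alpha_0}\nu(3B)$ for all $\epsilon>0$;
\item[(ii)] some $r$-vector $\xi$ of $\cL$ satisfies $\|D\psi(s)\xi\|<1$ for all $s\in B$.
\end{enumerate}
\end{proposition}

\section{The Arithmetic Representation}\label{S:rep}

Fix a Cartan decomposition $\fg=\mathfrak{k}\oplus\fp$, the associated inner product on $\fg$, and a maximal abelian subspace $\fa\subseteq\fp$. For each restricted root $\theta$, fix a unit vector $E_\theta\in\fg_\theta$. We shall use the following remark twice:
\begin{equation}\label{E:simple}
\text{a rational subspace of $\fg$ that contains a nonzero ideal equals $\fg$.}
\end{equation}
Indeed, the largest ideal inside a rational subspace is rational, and $\fg$ is simple over $\QQ$.

\subsection{Construction of the representation}
Part (a) below follows \cite[Proposition 3.2]{Wu26b}, with a different exterior power. That choice is what makes part (b) true.

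\begin{proposition}\label{P:rep}
For each restricted root $\theta$ there is a nontrivial representation $\tau:\bG\to\SL(V)$, defined and irreducible over $\QQ$, with the following properties.
\begin{enumerate}
\item[(a)] For some inner product, $V_\RR$ has an orthonormal basis of $\fa$-weight vectors containing vectors $\be\neq\bff$ such that
$$\mathrm{d}\tau(E_\theta)^{m_0}=c\cdot\be\bff^{\top}\qquad\text{for some }m_0\geq1\text{ and }c\neq0.$$
\item[(b)] Let $\bL$ be a proper connected $\QQ$-subgroup of $\bG$ whose real Lie algebra contains a $G$-conjugate of $E_\theta$. Then $\bL$ preserves a nonzero proper rational subspace of $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textsl{Step 1: Construction of $V$.}
Complete $E_\theta$ to an $\mathfrak{sl}_2$-triple whose neutral element $H_\theta$ lies in $\fa$ \cite[Proposition 6.52]{Knapp}. Let $\fn$ and $\fn^-$ be the sums of the positive and of the negative eigenspaces of $\ad H_\theta$, and put $m=\dim\fn$. On $\bigwedge^m\fg$, the largest eigenvalue $m_0$ of $H_\theta$ has eigenspace $\bigwedge^m\fn$, and the smallest has eigenspace $\bigwedge^m\fn^-$. Both are lines. By the representation theory of $\mathfrak{sl}_2$, the operator $E_\theta^{m_0}$ maps the second line onto the first and kills all other eigenspaces.

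Decompose $\bigwedge^m\fg_\QQ$ into $\QQ$-irreducible submodules. Since $E_\theta^{m_0}$ has rank one, it is nonzero on the real span of exactly one summand $V$, and $V_\RR$ contains both lines. Taking unit vectors $\be\in\bigwedge^m\fn$ and $\bff\in\bigwedge^m\fn^-$ proves (a). Note that $\tau$ has finite kernel.
\medskip

\textsl{Step 2: A projection that preserves all conjugates of $\fn$.}
Let $\bL$ be as in (b), with real Lie algebra $\fl$, and suppose that $V$ is irreducible over $\QQ$ under $\bL$. The fixed space of the unipotent radical of $\bL$ is a nonzero rational submodule, so this radical is trivial. Thus $\bL$ is reductive, and the Killing form $B$ of $\fg$ is nondegenerate on $\fl$. Write $\fg=\fl\oplus\fr$ with $\fr=\fl^\perp$, and let $\pi$ be the projection onto $\fl$. It is rational and commutes with $\bL$.

By the Jacobson--Morozov theorem, the given conjugate of $E_\theta$ belongs to an $\mathfrak{sl}_2$-triple in $\fl$. By Kostant's theorem, its neutral element $H'$ is $G$-conjugate to $H_\theta$; see \cite[Section 9.2]{CM}. Let $\fn'$ be the sum of the positive eigenspaces of $\ad H'$. It is conjugate to $\fn$, so $\bigwedge^m\fn'\subseteq V_\RR$.

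The projection $\pi$ preserves $\fn'$, so $\pi^{[m]}$ acts on $\bigwedge^m\fn'$ by an integer $j$. The space $V\cap\ker(\pi^{[m]}-j)$ is a nonzero rational $\bL$-submodule, and therefore equals $V$. By \eqref{E:offdiagonal}, $\pi$ preserves $\Ad(g)\fn'$ for every $g\in G$. Differentiating at the identity gives
$$
[\pi,\ad v]\,\fn'\subseteq\fn'\qquad\text{for all }v\in\fg.
$$

\textsl{Step 3: The contradiction.}
Let $\fr_i$ be the $i$-eigenspace of $\ad H'$ in $\fr$. Take $i>0$, $v\in\fr_{-i}$ and $v'\in\fr_i$. The vector $[\pi,\ad v]v'=\pi[v,v']$ lies in $\fn'$ and has weight zero, so it vanishes. Since $H'\in\fl$,
$$
0=B(H',\pi[v,v'])=B(H',[v,v'])=-iB(v,v').
$$
The form $B$ pairs $\fr_{-i}$ perfectly with $\fr_i$, so both spaces are zero. Hence $\fl$ contains all eigenspaces of $\ad H'$ with nonzero eigenvalue. The subalgebra they generate is a nonzero ideal of $\fg$, and \eqref{E:simple} gives $\fl=\fg$. This is a contradiction.
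\end{proof}

\subsection{Cells and trapped points}\label{SS:cells}
As in \cite{Wu26b}, we let the direction of the flow vary. A \textsl{cell} is a relatively open subset $\cO$ of an affine subspace of $\fa$, possibly a single point, together with a restricted root $\theta$, such that:
\begin{itemize}
\item $\theta(Y)=1$ is the largest eigenvalue of $\ad Y$ for all $Y\in\cO$, and its eigenspace $\fu$ does not depend on $Y$;
\item every restricted root, and every weight of $\fa$ in an exterior power of the representation $V$ attached to $\theta$, has constant sign ($+$, $0$ or $-$) on $\cO$.
\end{itemize}
We fix a cell until the end of Section \ref{S:winning}. The groups $H$ and $U$ are the same for all $Y\in\cO$. The space $\fu$ contains $E_\theta$ and is central in $\fh$.

Put $d=\dim V$. Choose a lattice $\cL\subseteq V$ preserved by $\Gamma$, and scale the inner product so that $\cL$ is unimodular. For $y=g\Gamma$ write $\Lambda_y=\tau(g)\cL$. The map $y\mapsto\Lambda_y$ is proper; see \cite[Proposition 2.9 and Lemma 2.17]{Ben09}. We omit $\tau$ from the notation from now on. For $R\geq2$, the set of \textsl{$R$-trapped points} is
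$$
\cT(R):=\bigl\{y\in X:\|\zeta\|<R\text{ and }\|E_\theta\zeta\|<R^{-4d}\text{ for some $r$-vector $\zeta$ of }\Lambda_y\bigr\}.
$$

\begin{lemma}\label{L:trapped}
The set $\cT(R)$ is open and has compact complement. Every singular point lies in $\cT(R)$ for all large $R$. Consequently
$$
\cF_R:=X\smallsetminus\bigcup_{i\geq0}\cT\bigl(R^{(2d)^i}\bigr)
$$
is a compact set of nonsingular points.
\end{lemma}
\begin{proof}
Openness is clear. If $\lambda_1(\Lambda_y)$ is small enough then $y\in\cT(R)$, so the complement is compact by Mahler's criterion. Let $y=g\Gamma$ be singular. By Proposition \ref{P:rep}(b), $g^{-1}Ug$ preserves a nonzero proper rational subspace of $V$. So some $r$-vector $\zeta$ of $\Lambda_y$ represents an $E_\theta$-invariant subspace. As $E_\theta$ is nilpotent, $E_\theta\zeta=0$. Hence $y\in\cT(R)$ whenever $R>\|\zeta\|$.
\end{proof}

\section{The Global and Local Estimates}\label{S:estimates}

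Both estimates in this section are adapted from \cite[Section 4]{Wu26b}. We include the proofs.

\subsection{The global estimate}

\begin{proposition}\label{P:global}
Let $g\in G$, and fix compact subsets of $\cO$ and of $\fh$. There are $\mu>0$ and $L\geq1$ such that
$$
\sup_{z\in B(z_0,\rho)}\|\exp(tY)\exp(z)g\xi\|\gg\rho^Le^{\mu t},
$$
uniformly for $Y$ and $z_0$ in these sets, $t\geq0$, $0<\rho\leq1$, and all $r$-vectors $\xi$ of $\cL$.
\end{proposition}
\begin{proof}
\textsl{Step 1: Two kernels.}
Let $\fg^e$ be the ideal generated by $Y$, which is the same for all $Y\in\cO$. Decompose $W=\bigwedge^rV_\RR$ as $W^e\oplus W'$, where $W^e$ is the subspace killed by $\fg^e$ and $W'$ is $G$-invariant. Let $\pi_+$ and $\pi_{\geq0}$ be the projections onto the positive and nonnegative $Y$-weights. For $v\in W$, consider the polynomials on $\fh$
$$
P_+(v)(z)=\pi_+\exp(z)v,\qquad P_{\geq0}(v)(z)=\pi_{\geq0}\exp(z)v.
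$$
Their degrees are bounded by some $L\geq1$.

Clearly $W^e\subseteq\ker P_+$. Suppose that $W'\cap\ker P_+\neq0$. This space is invariant under $\fh$ and $Y$. Take an eigenvector $v$ of $Y$ in it with the largest eigenvalue. Then $\fh v=0$ and the eigenvalue is at most zero. By the Poincar\'e--Birkhoff--Witt theorem, $Y$ has no positive eigenvalue on the $\fg$-module generated by $v$. Its trace there is zero, so it acts trivially, and so does $\fg^e$. This contradicts $v\in W'$. Therefore $\ker P_+=W^e$, and it follows that $P_{\geq0}$ is injective.
\medskip

\textsl{Step 2: Liouville's inequality.}
An $r$-vector $\xi$ of $\cL$ does not lie in $W^e$. Otherwise its annihilator would be all of $\fg$ by \eqref{E:simple}, and $\xi$ would represent an invariant rational subspace of $V$. The ideal $\fg^e$ is defined over a number field, so $W^e$ is cut out by linear forms with algebraic coefficients. Liouville's inequality gives $\dist(\xi,W^e)\gg\|\xi\|^{-d_0}$ for some $d_0\geq0$. Since $g$ preserves $W^e$, Step 1 yields
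$$
\|P_+(g\xi)\|\gg\|\xi\|^{-d_0},\qquad\|P_{\geq0}(g\xi)\|\gg\|\xi\|,
$$
for any fixed norm on the space of polynomials.
\medskip

\textsl{Step 3: Conclusion.}
The supremum on $B(z_0,\rho)$ of a polynomial of degree at most $L$ is $\gg\rho^L$ times its norm. Let $\mu_0>0$ be a lower bound for the positive weights on the given compact subset of $\cO$. The supremum in the statement is then
$$
\gg\rho^L\max\{e^{\mu_0t}\|\xi\|^{-d_0},\|\xi\|\}\geq\rho^Le^{\mu_0t/(d_0+1)}.\qedhere
$$
\end{proof}

\subsection{The local estimate}
Define diagonal elements $D_R^\pm$ of $\SL(V_\RR)$ by
$$
D_R^-\be=R^{-2(d-1)}\be,\quad D_R^-|_{\be^\perp}=R^2;\qquad
D_R^+\bff=R^{2(d-1)}\bff,\quad D_R^+|_{\bff^\perp}=R^{-2}.
$$
For either sign and $1\leq r<d$,
\begin{equation}\label{E:D-norms}
\|D_R^\pm\|\,\|(D_R^\pm)^{-1}\|=R^{2d},\qquad
\bigl\|\textstyle\bigwedge^r(D_R^\pm)^{-1}\bigr\|\leq R^{2d-2}.
\end{equation}
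Put $u=8d^2+2d$.

\begin{proposition}\label{P:local}
The following hold for all sufficiently large $R$.
\begin{enumerate}
\item[(a)] If $y\in\cT(R)$, then $\min_\pm\lambda_1(D_R^\pm\Lambda_y)\ll R^{-1/d}$.
\item[(b)] If an $r$-vector $\zeta$ of $\Lambda_y$ satisfies $\|\exp(aE_\theta)\zeta\|\leq R^{2d-2}$ for all $|a|\leq R^u$, then $y\in\cT(R^{2d})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\zeta$ be as in the definition of $\cT(R)$, let $\Pi$ be the orthogonal projection onto its subspace, and write $\Pi'=I-\Pi$ and $T=\mathrm{d}\tau(E_\theta)$. The identity
$$
\Pi'T^j\Pi=(\Pi'T\Pi)(\Pi T^{j-1}\Pi)+(\Pi'T\Pi')(\Pi'T^{j-1}\Pi)
$$
shows by induction that $\|\Pi'T^{m_0}\Pi\|\ll\|\Pi'T\Pi\|$. Put $a_-=\|\zeta\|\,\|\Pi'\be\|$ and $a_+=\|\zeta\|\,\|\Pi\bff\|$. Proposition \ref{P:rep}(a) and \eqref{E:offdiagonal} give
$$
a_-a_+\ll\|\zeta\|\,\|E_\theta\zeta\|<R^{1-4d}.
$$
The part of $\zeta$ that does not involve $\be$ has norm $a_-$, and the part that involves $\bff$ has norm $a_+$. Hence, for either sign,
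$$
\|D_R^\pm\zeta\|\leq R^{-2}\|\zeta\|+R^{2d-2}a_\pm.
$$
Since $\min a_\pm\ll R^{1/2-2d}$, one of these two norms is $\ll R^{-1}$. Minkowski's theorem finishes the proof.

(b) The polynomial $a\mapsto\exp(aE_\theta)\zeta$ has bounded degree. Its derivative at zero therefore satisfies $\|E_\theta\zeta\|\ll R^{2d-2-u}=R^{-8d^2-2}$. Also $\|\zeta\|<R^{2d}$.
\end{proof}

\section{Returns to Analytic Sets}\label{S:returns}

Fix $0<\sigma\leq1/2$, and define scales $S_i$ for $i\in\ZZ$ by
\begin{equation}\label{E:scales}
S_0=1,\qquad S_i/S_{i+1}=\sigma^{|i|+1}.
\end{equation}
The ratios tend to zero at both ends. This will allow us in Section \ref{SS:avoid-Z} to treat all scales at once at a small total cost.

Let $U$ act on $\RR^l\times X$ through the second factor. For a compact set $\Omega\subseteq\RR^l\times X$, let $\partial_i\Omega$ be the set of $q\in\Omega$ with the following property: for every hyperplane $\cH\subseteq\fu$ there is $w\in\fu$ with
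$$
\|w\|\leq S_{i+1},\qquad\dist(w,\cH)\geq S_i,\qquad\exp(w)q\in\Omega.
$$
A compactness argument shows that $\partial_i\Omega$ is compact, and that $\partial_i$ commutes with decreasing intersections of compact sets. Write $\Omega_s=\{y:(s,y)\in\Omega\}$.

\begin{theorem}\label{T:returns}
Let $\Omega\subseteq\RR^l\times X$ be compact. Suppose that every slice $\Omega_s$ is negligible and contains no singular point. Then
$$\partial_k\partial_{k-1}\cdots\partial_{-k}\Omega=\varnothing\qquad\text{for some }k\in\NN.$$
\end{theorem}

\subsection{Patterns}
A \textsl{pattern} is a closed set $C\subseteq\fu$ containing $0$ such that, for all $w\in C$, all $i\in\ZZ$ and all hyperplanes $\cH\subseteq\fu$,
\begin{equation}\label{E:pattern}
\text{there is }w'\in C\text{ with }\|w'-w\|\leq3S_{i+1}\text{ and }\dist(w',\cH)\geq S_i.
\end{equation}
Call a subset of $\fu$ \textsl{wide} if it is not within bounded distance of any hyperplane. Every pattern is wide, because $S_i\to\infty$ as $i\to+\infty$. The next lemma uses the small scales.

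\begin{lemma}\label{L:small}
Let $C$ be a pattern and $B\subseteq\fu$ an open ball about $0$. An analytic function $f$ on $B$ that vanishes on $C\cap B$ is identically zero.
\end{lemma}
\begin{proof}
Suppose not. Choose $w\in C\cap B$ where the order of vanishing of $f$ is least, say $j\geq1$. Some derivative $f_1$ of order $j-1$ vanishes on $C\cap B$ and has $df_1(w)\neq0$. For $i$ close to $-\infty$, the points of $C$ within $3S_{i+1}$ of $w$ then lie within $O(S_{i+1}^2)$ of the hyperplane $w+\ker df_1(w)$. By \eqref{E:scales}, $S_{i+1}^2/S_i\to0$ as $i\to-\infty$. This contradicts \eqref{E:pattern}.
\end{proof}

\begin{lemma}\label{L:large}
Let $\xi$ be a nonzero vector in a real algebraic representation of $G$, and let $C\subseteq\fu$ be wide.
\begin{enumerate}
\item[(i)] If $\{\exp(w)\xi:w\in C\}$ is bounded, then $U$ fixes $\xi$.
\item[(ii)] The line $\RR\xi$ has a neighborhood in projective space, independent of $C$, with this property: if it contains $\RR\exp(w)\xi$ for all $w\in C$, then $U$ fixes $\xi$.
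\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $\fu$ act as commuting nilpotent operators. Let $W_0$ be the $\fu$-module generated by $\xi$, and put $W_1=\fu W_0$ and $W_2=\fu W_1$. Then $W_0=\RR\xi\oplus W_1$ and $W_1=\fu\xi+W_2$.

If $U$ does not fix $\xi$, then $W_1\neq0$, and $W_1\neq W_2$ by nilpotency. So $w\mapsto w\xi+W_2$ is a nonzero linear map. Since $\exp(w)\xi-\xi\equiv w\xi$ modulo $W_2$, the hypothesis of (i) makes this map bounded on $C$. That is impossible for a wide set.

For (ii), note that $\exp(w)\xi\in\xi+W_1$. Vectors of this affine space that are projectively close to $\xi$ form a bounded set, so (i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:returns}}
Suppose that the conclusion fails. We shall find a singular point in a slice of $\Omega$.

We give the set of closed subsets of $\fu$ the Chabauty topology, which is compact and metrizable. Convergence $C_j\to C$ means two things: every point of $C$ is the limit of a sequence $w_j\in C_j$, and every accumulation point of such a sequence lies in $C$.
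\medskip

\textsl{Step 1: A pattern of returns.}
Fix $k$, and put $\Omega^{-k}=\Omega$ and $\Omega^{i+1}=\partial_i\Omega^i$ for $-k\leq i\leq k$. Take $q_k\in\Omega^{k+1}$. Starting from $C^{k+1}=\{0\}$, define downwards
$$
C^i=\{w\in\fu:\dist(w,C^{i+1})\leq S_{i+1},\ \exp(w)q_k\in\Omega^i\}.
$$
These sets are compact, and $C^{i+1}\subseteq C^i$. Each $w\in C^{-k}$ lies within $\sum_{j\leq i}S_{j+1}\leq2S_{i+1}$ of some $w^*\in C^{i+1}$, and $\exp(w^*)q_k\in\partial_i\Omega^i$. Hence $C^{-k}$ satisfies \eqref{E:pattern} for $|i|\leq k$.

Let $k\to\infty$ along a subsequence on which $q_k$ and $C^{-k}$ converge. We obtain $(s,y)\in\Omega$ and a pattern $C$ with $\exp(C)y\subseteq\Omega_s$. We fix this $s$.
\medskip

\textsl{Step 2: A minimal set.}
Let $\cP$ be the set of all pairs $\bp=(y,C)$, where $C$ is a pattern and $\exp(C)y\subseteq\Omega_s$. It is nonempty and compact. Put $\varpi(\bp)=y$. For $w\in C$ define
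$$
w\cdot\bp=(\exp(w)y,\,C-w)\in\cP.
$$
These moves define an equivalence relation on $\cP$. They are continuous in the following sense:
\begin{equation}\label{E:continuity}
\text{if }\bp_j=(y_j,C_j)\to\bp\text{ and }C_j\ni w_j\to w,\text{ then }w_j\cdot\bp_j\to w\cdot\bp.
\end{equation}
Every $w\in C$ is the limit of such a sequence $w_j$. In particular, the closure of an invariant set is invariant. By Zorn's lemma there is a minimal nonempty closed invariant set $\cM\subseteq\cP$, and every equivalence class in $\cM$ is dense in $\cM$. Neighborhoods are taken in $\cM$ from now on.

For $\bp=(y,C)\in\cM$ and a nonempty open set $O\subseteq\cM$, we claim that
\begin{equation}\label{E:wide}
C_O(\bp):=\{w\in C:w\cdot\bp\in O\}\quad\text{is wide}.
\end{equation}
Indeed, let $O_S$ be the set of points of $\cM$ that can be moved into $O$ by some $w$ with $\|w\|<S$. These sets are open by \eqref{E:continuity}, and they cover $\cM$. So $\cM=O_S$ for some $S$. Every point of the wide set $C$ is then within $S$ of $C_O(\bp)$.
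\medskip

\textsl{Step 3: Equivariant tangent spaces.}
For $\bp\in\cM$, let $I_\bp$ be the set of germs at $\varpi(\bp)$ of analytic functions that vanish on $\varpi(O)$ for some neighborhood $O$ of $\bp$. A function in $I_\bp$ also belongs to $I_{\bp'}$ for all $\bp'$ near $\bp$. For $v\in\fg$ write $\nabla_vf(y)=\frac{d}{dt}\big|_{t=0}f(\exp(tv)y)$, and put
$$
\ft_\bp=\{v\in\fg:\nabla_vf(\varpi(\bp))=0\text{ for all }f\in I_\bp\}.
$$

Let $f\in I_\bp$ vanish on $\varpi(O)$. By \eqref{E:continuity} there are a neighborhood $O'$ of $\bp$ and $\delta>0$ such that $w\cdot\bp'\in O$ whenever $\bp'=(y',C')\in O'$, $w\in C'$ and $\|w\|<\delta$. After shrinking $O'$ and $\delta$, Lemma \ref{L:small} gives
\begin{equation}\label{E:plaques}
f(\exp(w)y')=0\qquad\text{for all }y'\in\varpi(O')\text{ and all }w\in\fu\text{ with }\|w\|<\delta.
\end{equation}
In particular $\fu\subseteq\ft_\bp$.

Now let $\bp=(y,C)$, $w\in C$ and $f\in I_{w\cdot\bp}$. Suppose that $\bp_j=(y_j,C_j)\to\bp$, and choose $w_j\in C_j$ tending to $w$. Then $w_j\cdot\bp_j\to w\cdot\bp$, and \eqref{E:plaques} gives
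$$
f(\exp(w)y_j)=f\bigl(\exp(w-w_j)\varpi(w_j\cdot\bp_j)\bigr)=0\qquad\text{for large }j.
$$
Thus $f\circ\exp(w)\in I_\bp$. The same argument applies to $-w$. So composition with $\exp(w)$ maps $I_{w\cdot\bp}$ onto $I_\bp$, and
\begin{equation}\label{E:equivariance}
\ft_{w\cdot\bp}=\Ad(\exp w)\,\ft_\bp.
\end{equation}

\textsl{Step 4: The tangent space is locally constant.}
The set $\Omega_s$ is covered by countably many compact pieces of analytic submanifolds of positive codimension. By Baire's theorem, one piece contains $\varpi(O)$ for a nonempty open set $O$. Hence $\ft_\bp\neq\fg$ for some $\bp$.

Choose $\bp_0\in\cM$ for which $\fl:=\ft_{\bp_0}$ has the least dimension, and put $y_0=\varpi(\bp_0)$. Then $\fu\subseteq\fl\neq\fg$. Choose $f_1,\dots,f_c\in I_{\bp_0}$ whose differentials at $y_0$ are independent and have common kernel $\fl$. Near $y_0$ their common zero set $Z_0$ is an analytic submanifold. For $\bp$ in a small neighborhood $O_0$ of $\bp_0$, we have $\varpi(\bp)\in Z_0$, and $\ft_\bp$ is contained in the common kernel of the differentials of the $f_i$ at $\varpi(\bp)$. By minimality of the dimension it equals this kernel. So $\bp\mapsto\ft_\bp$ is continuous on $O_0$.

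By \eqref{E:equivariance}, if $O$ is a small enough neighborhood of $\bp_0$, then $\Ad(\exp w)\fl$ is as close to $\fl$ as we wish for all $w\in C_O(\bp_0)$. Apply \eqref{E:wide} and Lemma \ref{L:large}(ii) to a vector spanning $\bigwedge^{\dim\fl}\fl$. It follows that $\Ad(U)$ preserves $\fl$. Hence $\ft_\bp=\fl$ on the equivalence class of $\bp_0$. That class is dense, so
\begin{equation}\label{E:constant}
\ft_\bp=\fl\qquad\text{for all }\bp\in O_0.
\end{equation}

\textsl{Step 5: $Z_0$ is a piece of an orbit.}
Let $f\in I_{\bp_0}$ and $v\in\fl$. By \eqref{E:constant}, $\nabla_vf$ vanishes at $\varpi(\bp)$ for all $\bp$ near $\bp_0$. So $I_{\bp_0}$ is stable under $\nabla_v$.

Two things follow. First, $\nabla_{[v,v']}f(y_0)=0$ for $v,v'\in\fl$ and $f\in I_{\bp_0}$, so $\fl$ is a subalgebra. Second, $\nabla_v^jf_i(y_0)=0$ for all $j\geq0$, so $\exp(v)y_0\in Z_0$ for all small $v\in\fl$ by analyticity. Since $\dim Z_0=\dim\fl$, these points fill a neighborhood of $y_0$ in $Z_0$. Hence there is a neighborhood $O_1$ of $\bp_0$ with
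\begin{equation}\label{E:orbit}
\varpi(O_1)\subseteq\{\exp(v)y_0:v\in\fl,\ \|v\|\leq1\}.
\end{equation}

\textsl{Step 6: The point $y_0$ is singular.}
Write $y_0=g\Gamma$, and let $L_0$ be the connected Lie subgroup with Lie algebra $\fl$. It contains $U$. Put $\Delta=\Gamma\cap g^{-1}L_0g$, and let $\bL$ be the Zariski closure of $\Delta$, which is a $\QQ$-subgroup.

This subgroup is proper. It normalizes $\Ad(g^{-1})\fl$, so if $\bL=\bG$ then $\fl$ is an ideal. In that case $\Delta$ acts trivially on the complementary ideal, which is nonzero, and so $\Delta$ is not Zariski dense after all.

By Chevalley's theorem, $\bL$ is the stabilizer of a line $\QQ\xi$ in a rational representation of $\bG$. Since $\Gamma$ preserves a lattice in that representation, $\gamma\xi=\pm\xi$ for all $\gamma\in\Delta$.

Let $w\in C_{O_1}(\bp_0)$. By \eqref{E:orbit}, $\exp(w)g=\exp(v)g\gamma$ for some $\gamma\in\Gamma$ and some $v\in\fl$ with $\|v\|\leq1$. Necessarily $\gamma\in\Delta$, and therefore
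$$
\exp(w)g\xi=\pm\exp(v)g\xi.
$$
The right-hand side is bounded independently of $w$. By \eqref{E:wide} and Lemma \ref{L:large}(i), $U$ fixes $g\xi$. Thus $g^{-1}Ug\subseteq\bL$, and $y_0\in\Omega_s$ is singular. This contradiction proves the theorem.\qed

\section{Winning Result on a Parameter Space}\label{S:winning}

Let $P^-$ be the group of $p\in G$ such that $\exp(tY)p\exp(-tY)$ converges as $t\to+\infty$ for every $Y\in\cO$. Its Lie algebra $\fg^{\leq0}$ is the sum of the eigenspaces of $\ad Y$ with nonpositive eigenvalue.

Let $\cD$ be an open subset of $\RR^l=\RR^{l_0}\times\fh$, with points $s=(\omega,z)$. Fix $x=g\Gamma$ and smooth maps $Y:\cD\to\cO$ and $p:\cD\to P^-$. Put
$$
x_t(s)=\exp(tY(s))\exp(z)x,\qquad y_t(s)=\exp(tY(s))p(s)\exp(z)x.
$$

\begin{theorem}\label{T:parameter}
Let $Z\subseteq X$ be $\sigma$-compact, and suppose that $\exp(\RR Y)Z$ is negligible for every $Y\in\cO$. Then the set of $s\in\cD$ for which the ray $\{y_t(s):t\geq0\}$ is bounded and has no limit point in $Z$ is HAW on $\cD$.
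\end{theorem}

The theorem follows from two propositions about integer times. The sets they describe are Borel. By Theorem \ref{T:BNY}, it suffices in each case to fix an admissible measure $\nu$ with support $\cK\subseteq\cD$, and to find one point of the set in $\cK$.

\subsection{Avoiding trapped points}

\begin{proposition}\label{P:avoid-singular}
Let $\cD_0$ be the set of $s\in\cD$ for which the sequence $(x_n(s))_{n\in\NN}$ is bounded and has all its limit points in $\cF_R$ for some integer $R\geq2$. Then $\cD_0$ is HAW on $\cD$.
\end{proposition}

Let $\alpha_0$ be given by Proposition \ref{P:QND} for $\psi(\omega,z)=\exp(z)g$, written in the basis of Proposition \ref{P:rep}(a). Put
$$
T_{n,R}=\{s\in\cK:x_n(s)\in\cT(R)\},\qquad\delta_{n,R}=e^{-n}R^{-2d}.
$$

\begin{lemma}\label{L:measure}
There is $C_1>0$ with the following property. Let $n$ and $R$ be large, and let $B$ be a ball centered in $\cK$ whose radius satisfies $\delta_{n,R}\leq\rho\leq1/n$. Let $s_0\in\cK\cap2B$ and $Y_0=Y(s_0)$. Then one of the following holds:
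\begin{enumerate}
\item[(i)] $\nu\bigl(B\cap T_{n,R}^{(\delta_{n,R})}\bigr)\leq C_1R^{-\alpha_0/d}\rho^\alpha$;
\item[(ii)] some $r$-vector $\xi$ of $\cL$ satisfies $\|\exp(nY_0)\exp(z)g\xi\|<R^{2d-2}$ for all $(\omega,z)\in3B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s=(\omega,z)\in B$ is within $\delta_{n,R}$ of $s'=(\omega',z')\in T_{n,R}$. Then
$$
\exp(nY_0)\exp(z)x=b_1b_2\,x_n(s'),
$$
where
$$
b_1=\exp(nY_0)\exp(z)\exp(-z')\exp(-nY_0),\qquad b_2=\exp\bigl(n(Y_0-Y(s'))\bigr).
$$
The element $b_2$ is bounded because $n\rho\leq1$, and it commutes with $D_R^\pm$. The element $b_1$ is within $O(e^n\delta_{n,R})=O(R^{-2d})$ of the identity, so $D_R^\pm b_1(D_R^\pm)^{-1}$ is bounded by \eqref{E:D-norms}. Proposition \ref{P:local}(a) now gives
$$
\min_\pm\lambda_1\bigl(D_R^\pm\exp(nY_0)\psi(s)\cL\bigr)\ll R^{-1/d}.
$$
Apply Proposition \ref{P:QND} on $3B$ to the two diagonal matrices $D_R^\pm\exp(nY_0)$. If its first alternative holds for both, we get (i). Otherwise its second alternative and \eqref{E:D-norms} give (ii).
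\end{proof}

\begin{proof}[Proof of Proposition \ref{P:avoid-singular}]
\textsl{Step 1: Choice of parameters.}
Let $\mu$ and $L$ be given by Proposition \ref{P:global} for $Y(\cK)$ and the projection of $\cK$ to $\fh$. Put
$$
\epsilon_0=\min\Bigl\{\frac1{2u},\frac{\mu}{16d^2}\Bigr\},\quad
\epsilon_1=\min\Bigl\{\frac12,\frac{\mu}{2L}\Bigr\},\quad
\kappa=\min\Bigl\{\frac{\alpha_0}{2d(u+2d)},\frac{\alpha_0\epsilon_0}{4d}\Bigr\}.
$$
Let $\eta$ be given by Lemma \ref{L:Cantor}. Choose an integer $R_0$, large enough for Lemma \ref{L:measure} and Proposition \ref{P:local}, such that the numbers $R_i=R_0^{(2d)^i}$ satisfy
$$
\sum_{i\geq0}C_1R_i^{-\alpha_0/(2d)}\leq\eta/2.
$$
Let $i(n)$ be the least $i$ with $R_i>e^{\epsilon_0n}$. We only consider $n\geq n_0$, with $n_0$ large. Then $i(n)\geq1$, and so $R_{i(n)}\leq e^{2d\epsilon_0n}$.
\medskip

\textsl{Step 2: The dangerous sets of level $i<i(n)$.}
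Write $R=R_i$, and take
$$
A_{n,i}=T_{n,R_i}\smallsetminus T_{n,R_{i+1}},\qquad\rho=R^ue^{-n}\leq e^{-n/2},\qquad\delta=\delta_{n,R}.
$$
Let $B$ be a ball of radius $\rho$, centered in $\cK$, that meets $A_{n,i}^{(\delta)}$. Choose $s_0=(\omega_0,z_0)\in A_{n,i}\cap2B$, and suppose that alternative (ii) of Lemma \ref{L:measure} holds. For $|a|\leq R^u$, the point $(\omega_0,z_0+ae^{-n}E_\theta)$ lies in $3B$. Since $E_\theta$ is central in $\fh$ and $\theta(Y_0)=1$,
$$
\exp(nY_0)\exp(z_0+ae^{-n}E_\theta)=\exp(aE_\theta)\exp(nY_0)\exp(z_0).
$$
By Proposition \ref{P:local}(b), $x_n(s_0)\in\cT(R_{i+1})$. This contradicts $s_0\in A_{n,i}$.

So alternative (i) holds. As $\delta/\rho=R^{-u-2d}$, condition (a) of Lemma \ref{L:Cantor} holds with cost $c_{n,i}=C_1R_i^{-\alpha_0/(2d)}$. For a fixed $i$, each range $[\rho',e\rho')$ contains the radius $\rho$ of at most one $n$. These sets therefore contribute at most $\eta/2$ to condition (b).
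\medskip

\textsl{Step 3: The dangerous sets of level $i(n)$.}
Write $R=R_{i(n)}$, and take
$$
A_n=T_{n,R},\qquad\rho=e^{-\epsilon_1n},\qquad\delta=\delta_{n,R}\geq e^{-2n}.
$$
Apply Lemma \ref{L:measure} with $s_0$ the center of $B$. By Proposition \ref{P:global}, the supremum over $3B$ of the norm in alternative (ii) is $\gg e^{\mu n/2}$, whereas $R^{2d}\leq e^{\mu n/4}$. So alternative (i) holds for large $n$. Since $R>e^{\epsilon_0n}$, condition (a) holds with cost $c_n=C_1e^{-\alpha_0\epsilon_0n/(2d)}$. These costs sum to at most $\eta/2$ when $n_0$ is large.
\medskip

\textsl{Step 4: Conclusion.}
Lemma \ref{L:Cantor} gives $s\in\cK$ outside all the sets $A_n$ and $A_{n,i}$ with $n\geq n_0$. By downward induction on $i$, we have $x_n(s)\notin\cT(R_i)$ for all $i\leq i(n)$. Taking $i=0$ shows that the sequence is bounded. Since $i(n)\to\infty$ and the sets $\cT(R_i)$ are open, all its limit points lie in $\cF_{R_0}$.
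\end{proof}

\subsection{Avoiding the nonsingular part of an analytic set}\label{SS:avoid-Z}
Put $q_n(s)=(s,y_n(s))\in\RR^l\times X$.

\begin{proposition}\label{P:avoid-Z}
Let $\Omega\subseteq\RR^l\times X$ be a compact set whose slices are negligible and contain no singular point. Then the set of $s\in\cD$ for which $(q_n(s))_{n\in\NN}$ has no limit point in $\Omega$ is HAW on $\cD$.
\end{proposition}
\begin{proof}
\textsl{Step 1: Linearization.}
Write $\varphi(s)=p(s)\exp(z)$. Let $\ell_s:\RR^l\to\fu$ be the right logarithmic derivative of $\varphi$ at $s$, followed by the projection onto $\fu$ along the other eigenspaces. Modulo $\fg^{\leq0}$, the derivatives in the directions of $\fh$ fill $\Ad(p(s))\fh$, which maps onto $\fg/\fg^{\leq0}$. So $\ell_s$ is onto. Choose $J\geq1$ such that, for all $s\in\cK$, we have $\|\ell_s\|\leq J$ and $\|\ell_s^*v\|\geq\|v\|/J$ for all $v\in\fu$.

Fix $S>0$. We claim that, uniformly for $s,s_0\in\cK$ with $\|s-s_0\|\leq Se^{-n}$,
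\begin{equation}\label{E:shadow}
\dist\bigl(q_n(s),\,\exp(e^n\ell_{s_0}(s-s_0))\,q_n(s_0)\bigr)\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
To see this, write $\varphi(s)\varphi(s_0)^{-1}=\exp(v)$. Then $\|v\|=O(e^{-n})$, and the $\fu$-component of $v$ is $\ell_{s_0}(s-s_0)+O(e^{-2n})$. The other eigenvalues of $\ad Y(s_0)$ are less than $1$, uniformly on $\cK$. Hence
$$
\Ad(\exp(nY(s_0)))v=e^n\ell_{s_0}(s-s_0)+o(1).
$$
Finally $n(Y(s)-Y(s_0))\to0$, and \eqref{E:shadow} follows.
\medskip

\textsl{Step 2: Choice of parameters.}
Let $\kappa=\kappa_0/2$, with $\kappa_0$ as in \eqref{E:admissible}, and let $\eta$ be given by Lemma \ref{L:Cantor}. Put $C_2=A_0(5J^2)^{\kappa_0}$. Choose $\sigma$ in \eqref{E:scales} so small that
$$
\sum_{i\in\ZZ}C_2\,\sigma^{(|i|+1)\kappa}\leq\eta.
$$
Let $k$ be given by Theorem \ref{T:returns}. Put $\Omega^{-k}=\Omega$ and $\Omega^{i+1}=\partial_i\Omega^i$, so that $\Omega^{k+1}=\varnothing$.

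We choose neighborhoods of these sets from the top down, starting with $\cN_{k+1}=\varnothing$. Suppose that an open set $\cN_{i+1}\supseteq\Omega^{i+1}$ has been chosen. Since $\partial_i$ commutes with decreasing intersections, there is $\varepsilon_i>0$ such that the closed $2\varepsilon_i$-neighborhood $\cN_i'$ of $\Omega^i$ is compact and
$$
\partial_i\cN_i'\subseteq\cN_{i+1}.
$$
Let $\cN_i$ be the open $\varepsilon_i$-neighborhood of $\Omega^i$.
\medskip

\textsl{Step 3: The dangerous sets.}
For $|i|\leq k$ and $n\geq n_0$, take
$$
A_{n,i}=\{s\in\cK:q_n(s)\in\cN_i\smallsetminus\cN_{i+1}\},\qquad
\rho=\frac{S_{i+1}e^{-n}}{4J},\qquad\delta=\frac{S_ie^{-n}}{4J}.
$$
Let $B$ be a ball of radius $\rho$, centered in $\cK$, that meets $A_{n,i}^{(\delta)}$, and fix $s_0\in A_{n,i}\cap2B$. The point $q_n(s_0)$ lies in $\cN_i'$ but not in $\partial_i\cN_i'$. So there is a hyperplane $\cH\subseteq\fu$ such that
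\begin{equation}\label{E:hyperplane}
\|w\|\leq S_{i+1}\ \text{ and }\ \exp(w)q_n(s_0)\in\cN_i'\quad\Longrightarrow\quad\dist(w,\cH)<S_i.
\end{equation}
For $s\in A_{n,i}\cap2B$, the vector $w=e^n\ell_{s_0}(s-s_0)$ has norm at most $S_{i+1}$. Only finitely many $i$ occur, so \eqref{E:shadow} shows that $\exp(w)q_n(s_0)\in\cN_i'$ once $n_0$ is large. By \eqref{E:hyperplane}, $s$ lies within $JS_ie^{-n}=4J^2\delta$ of the hyperplane $s_0+e^{-n}\ell_{s_0}^{-1}(\cH)$. Therefore $B\cap A_{n,i}^{(\delta)}$ lies within $5J^2\delta$ of that hyperplane, and \eqref{E:admissible} gives
$$
\nu\bigl(B\cap A_{n,i}^{(\delta)}\bigr)\leq C_2(\delta/\rho)^{2\kappa}\rho^\alpha
=C_2\,\sigma^{(|i|+1)\kappa}(\delta/\rho)^\kappa\rho^\alpha.
$$
This is condition (a) of Lemma \ref{L:Cantor}. Condition (b) follows from the choice of $\sigma$, because each range $[\rho',e\rho')$ contains at most one radius for each $i$.

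We obtain $s\in\cK$ outside all the sets $A_{n,i}$. By downward induction on $i$, we have $q_n(s)\notin\cN_{-k}$ for all $n\geq n_0$. Since $\cN_{-k}$ is a neighborhood of $\Omega$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{T:parameter}}
Write $\cD$, $Z$ and the normalizer $N_G(U)$ as increasing unions of compact sets $\cD_j$, $Z_j$ and $Q_j$, where $j\geq1$. For integers $j\geq1$ and $R\geq2$, put
$$
\Omega_{j,R}=\bigl\{(s,y):s\in\cD_j,\ y\in Q_j\cF_R\cap\exp([-1,0]\,Y(s))Z_j\bigr\}.
$$
This set is compact, and its slices are negligible by hypothesis. They contain no singular point, by Lemma \ref{L:trapped} and because the set of singular points is invariant under $N_G(U)$. Propositions \ref{P:avoid-singular} and \ref{P:avoid-Z} show that the points $s\in\cD_0$ for which $(q_n(s))$ has no limit point in any $\Omega_{j,R}$ form an HAW set. Take such a point $s$.

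The elements $\exp(tY(s))p(s)\exp(-tY(s))$ converge to some $p_0$. It centralizes $Y(s)$ and so normalizes $U$. Hence the ray $\{y_t(s)\}$ is bounded, and the limit points of $(y_n(s))_{n\in\NN}$ lie in $p_0\cF_R$ for some $R$.

Suppose that the ray has a limit point $y\in Z$. Then $y=\exp(tY(s))y'$ for some $t\in[0,1]$ and some limit point $y'$ of $(y_n(s))_{n\in\NN}$. So $(s,y')\in\Omega_{j,R}$ for large $j$, contrary to the choice of $s$.\qed

\section{Proofs of Main Theorems}\label{S:proofs}

\subsection{Proofs of the results on orbits}
Let $Z$ be the union of analytic submanifolds $Z_j$, and consider the maps
$$
\RR\times Z_j\to X,\qquad(t,y)\mapsto\exp(tY)y.
$$
If one of them is a submersion at some point, then $FZ$ has nonempty interior. Otherwise $FZ$ is negligible, by Lemma \ref{L:negligible}(iii). In particular, $FZ$ is negligible whenever it has measure zero.

We may choose $\fa$ to contain $Y$, and rescale $Y$ so that the largest eigenvalue of $\ad Y$ is $1$. Then $\cO=\{Y\}$ is a cell.

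\begin{proof}[Proof of Theorem \ref{T:leaf}]
Apply Theorem \ref{T:parameter} with $\cD=\fh$, with $Y(s)=Y$ and $p(s)=1$. The map $\exp:\fh\to H$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
HAW sets are dense, so (i) implies (ii). If (iii) fails, then $FZ$ contains a nonempty open set, and this set misses $E_X(F,Z)$. So (ii) implies (iii).

Assume (iii), and let $x\in X$. On a small neighborhood $\cD$ of zero in $\fg^{\leq0}\times\fh$, the map $(\omega,z)\mapsto\exp(\omega)\exp(z)x$ is a chart of $X$. Apply Theorem \ref{T:parameter} with $p(\omega,z)=\exp(\omega)$. Since $x$ is arbitrary, the points whose forward ray is bounded and has no limit point in $Z$ form an HAW set. The same holds for the backward ray, by the same argument with $-Y$. The complement of $FZ$ is HAW by Lemma \ref{L:negligible}(i). The intersection of these three sets is $E_X(F,Z)$.
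\end{proof}

\begin{proof}[Proof of Corollary \ref{C:values}]
Let $Y=\diag(r_1,\dots,r_m,-s_1,\dots,-s_n)$, so that $\phi$ is $F$-invariant. Let $Z$ be the set of lattices containing a vector $v$ with $|v_i|^{1/r_i}|v_{m+j}|^{1/s_j}=c$ for some $i$, $j$ and some positive $c\in A$. This is an $F$-invariant countable union of analytic hypersurfaces. By Theorem \ref{T:main}, $E_X(F,Z)$ is HAW.

Let $\Lambda\in E_X(F,Z)$, and suppose that $\phi(v^{(k)})\to c\in A$ for nonzero vectors $v^{(k)}\in\Lambda$. If $c=0$, suitable elements of $F$ move $v^{(k)}$ arbitrarily close to zero. This is impossible, as $F\Lambda$ is bounded. If $c>0$, move each $v^{(k)}$ by $F$ so that the two factors of $\phi$ are equal. The resulting vectors are bounded. Passing to a limit, we find a lattice in $\overline{F\Lambda}$ with a vector $v$ such that $\phi(v)=c$. That lattice lies in $Z$, which is again impossible.
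\end{proof}

\subsection{Proof of Theorem \ref{T:geo} on geodesics}
We use the polar coordinates of \cite[Section 6.4]{Wu26b}. Write $o=Kg\Gamma$ and identify $S_oM$ with the unit sphere of $\fp$. Fix an open Weyl chamber $\fa^+$, with expanding and contracting horospherical subgroups $H$ and $H^-$, and let $K_0$ be the centralizer of $\fa$ in $K$. The map
$$
(Y,K_0k)\mapsto\Ad(k^{-1})Y
$$
is a diffeomorphism from $\fa^+\times K_0\backslash K$ onto the set of regular vectors of $\fp$. The ray in the direction $\Ad(k^{-1})Y$ is $\{K\exp(tY)kg\Gamma:t\geq0\}$.

Remove from $\fa$ the kernels of all restricted roots, of all differences of distinct restricted roots, and of all nonzero weights in the exterior powers of the finitely many representations from Proposition \ref{P:rep}. The unit vectors that are $K$-conjugate into these kernels form a closed set. It is the image of finitely many manifolds of smaller dimension, so it is negligible. By Lemma \ref{L:negligible}(ii) we may disregard it. On each remaining component of $\fa^+$, a single root $\theta$ is largest, and the intersection of the component with $\{\theta=1\}$ is a cell $\cO$.

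For $z\in\fh$, the Iwasawa decomposition gives smooth maps $p(z)\in\exp(\fa)H^-\subseteq P^-$ and $k(z)\in K$ with $k(z)=p(z)\exp(z)$. The map $z\mapsto K_0k(z)$ is a diffeomorphism onto an open neighborhood of the base point of $K_0\backslash K$. Hence, as $k_0$ ranges over $K$ and $\cO$ over the cells, the maps
$$
\cO\times\fh\to S_oM,\qquad(Y,z)\mapsto\Ad\bigl((k(z)k_0)^{-1}\bigr)Y/\|Y\|
$$
are charts covering the remaining directions. In such a chart the geodesic is the image in $M$ of the ray $\exp(tY)p(z)\exp(z)x$, where $x=k_0g\Gamma$.

The projection $X\to M$ is a proper analytic submersion. So the preimage $\widetilde Z$ of $Z$ is a countable union of analytic submanifolds of codimension at least two. By Lemma \ref{L:negligible}(iii), $\exp(\RR Y)\widetilde Z$ is negligible for every $Y$. Theorem \ref{T:parameter} now shows that the directions whose geodesic ray is bounded and has no limit point in $Z$ form an HAW set.

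It remains to remove the rays that meet $Z$. The exponential map $T_oM\to M$ is an analytic covering, and $o\notin Z$. So the preimage of $Z$ is a countable union of submanifolds of $T_oM\smallsetminus\{0\}$ of codimension at least two. Its radial projection to $S_oM$ is negligible by Lemma \ref{L:negligible}(iii), and has HAW complement by Lemma \ref{L:negligible}(i).\qed

\appendix
\section{A target of finite smoothness that cannot be avoided}\label{A:example}

Let $\mathfrak{o}$ be the ring of integers of a totally real cubic field. The three embeddings $a\mapsto(a_1,a_2,a_3)$ realize it as a lattice in $\RR^3$, and we put $\TT=\RR^3/\mathfrak{o}$. By Dirichlet's unit theorem, there is a unit $\varepsilon$ with $\varepsilon_1>\varepsilon_2>1>\varepsilon_3>0$. Multiplication by $\varepsilon$ is an automorphism $T$ of $\TT$. Its unstable plane is spanned by $e_1$ and $e_2$, and its fastest direction is $e_1$.

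\begin{proposition}
For every integer $r\geq1$ there is a compact $C^r$ surface with boundary $Z\subseteq\TT$, transversal to the unstable foliation, such that the set
$$\{x\in\TT:\inf_{n\geq0}\dist(T^nx,Z)>0\}$$
is not HAW.
\end{proposition}
\begin{proof}
\textsl{Step 1: The surface.}
Choose a totally positive unit $\upsilon$ with $\upsilon_3<1/4$ and $\upsilon_2<\upsilon_3^{r+1}$. Put
$$
\Sigma_J=\Bigl\{\sum_{j\geq J}b_j(\upsilon_2^j,\upsilon_3^j):b_j\in\{0,1\}\Bigr\}.
$$
If two digit sequences first differ at $j$, the corresponding points satisfy $|\Delta x_3|\geq\frac23\upsilon_3^j$ and $|\Delta x_2|\leq\frac43\upsilon_2^j$. So $|\Delta x_2|\ll|\Delta x_3|^{r+1}$ on $\Sigma_0$. By Whitney's extension theorem, $\Sigma_0$ lies on the graph $x_2=f(x_3)$ of a $C^r$ function, and $f(0)=0$. For small $\delta>0$, the set
$$
Z=\{(x_1,f(x_3),x_3):|x_1|\leq\delta,\ |x_3|\leq\delta\}
$$
embeds in $\TT$, and it is nowhere tangent to $e_2$. Fix $J$ so large that $[-\delta,\delta]\times\Sigma_J\subseteq Z$.
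\medskip

\textsl{Step 2: Returns at all scales.}
Let $C\subseteq\RR$ consist of the numbers $a-\sum_{j\geq J}b_j\upsilon_1^j$, where $|a|\leq\delta$, $b_j\in\{0,1\}$ and the sum is finite. Adding the lattice vector $\sum b_j\upsilon^j$ shows that $ce_1\in Z$ for every $c\in C$.

Changing $a$, or changing one digit, we find $b>0$ with the following property: for all $c\in C$ and $\rho>0$, some $c'\in C$ has $b\rho\leq|c-c'|\leq\rho$. The same holds for every affine copy $C'$ of $C$. Hence every ball of radius $\rho$ centered in $C'\times\RR^2$ contains a point of $C'\times\RR^2$ at distance $\gg\rho$ from any given plane.

So there is $\beta>0$, independent of $C'$, with the following property. Suppose that Bob's ball has radius $\rho$ and its center is within $\rho/2$ of $C'\times\RR^2$. Then he can answer any move of Alice with a ball of radius $\beta\rho$ centered in $C'\times\RR^2$.
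\medskip

\textsl{Step 3: Bob's strategy.}
Let $\epsilon>0$. The line $\RR e_1$ is dense in $\TT$, so all sufficiently long segments in this direction are $\epsilon$-dense. Bob plays until the radius $\rho$ of his ball is very small. Let $n$ be the largest integer with $\rho\varepsilon_2^n\leq\epsilon$. Then $\rho\varepsilon_1^n$ is very large. So the line in the direction $e_1$ through the center of his ball contains a point $x^*$, within $\rho/2$ of the center, with $\dist(T^nx^*,0)<\epsilon$.

Put $C'=x_1^*+\varepsilon_1^{-n}C$. Every point $x$ of the ball that lies in $C'\times\RR^2$ satisfies $\dist(T^nx,Z)\leq2\epsilon$. By Step 2, Bob can center his next balls in $C'\times\RR^2$ until their radius is at most $\epsilon\varepsilon_1^{-n}$. At that moment $\dist(T^nx,Z)\leq3\epsilon$ on the whole ball.

He repeats this with $\epsilon\to0$. The outcome $x$ of the game then has $\inf_n\dist(T^nx,Z)=0$.
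\end{proof}

\end{document}
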